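# Principal nilpotent tuples in a semisimple Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the two main theorems of Ginzburg on principal nilpotent pairs to commuting tuples of any length. Principal nilpotent tuples form finitely many conjugacy classes, and each of them gives rise to an explicit nonzero harmonic polynomial. Our theorem on this polynomial has no excluded case: it covers the exceptional pair in type $E_7$, where the known formula gives zero. We also settle Ginzburg's finiteness conjecture for distinguished nilpotent pairs. It holds in types $A,B,C,F,G$ and fails in types $D$ and $E$.

**Table of Contents**

1. Principal nilpotent tuples
2. Levi subalgebras and double cosets
3. The $\mathfrak{sl}_n$-case and the other simple Lie algebras
4. Harmonic polynomial attached to a principal nilpotent tuple
5. Distinguished nilpotent pairs

## 0. Introduction

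Let $\mathfrak g$ be a complex semisimple Lie algebra of rank $r$, with adjoint group $G$ and Weyl group $W$. A commuting tuple $\mathbf e=(e_1,\dots,e_d)$ will be called *principal nilpotent* if its centralizer has dimension $r$ and its conjugacy class is stable under independent rescaling of the entries. For $d=1$ one recovers the principal nilpotent elements.

The case $d=2$ is due to Ginzburg [G1], who proved two main results. First, principal nilpotent pairs form finitely many orbits. Second, such a pair defines a nonzero $W$-harmonic polynomial generating an irreducible $W\times W$-module, unless it involves a certain exceptional pair in $E_7$. The pairs were classified in [EP] and in the appendix to [G1]. Panyushev [Pa] extended the finiteness theorem to *wonderful* pairs. In [G2] the harmonic polynomial was identified with the socle of a Gorenstein algebra, again with the exceptional pair left out.

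Longer tuples are plentiful. In $\mathfrak{sl}_n$, every $d$-dimensional partition of $n$ gives one. For another example, take principal nilpotents in the three factors of $G_2\times G_2\times A_1\subset E_8$. One has
$$248=(14,1,1)+(1,14,1)+(1,1,3)+(7,1,5)+(1,7,5)+(7,7,3).$$
Under a principal $\mathfrak{sl}_2\subset G_2$, the module $14$ has two summands and $7$ is irreducible. So the centralizer of this triple has dimension $8$.

The proofs in [G1] use the irreducibility of the commuting variety, which fails in general for $d\ge3$, and tables for the Springer correspondence. We use neither. In Section 1 we prove finiteness for every $d$, both for principal and for wonderful tuples (Theorems 1.2 and 1.4).

Sections 2–4 concern the harmonic polynomial. We determine the first nonzero term of the Weyl alternating sum attached to an arbitrary principal nilpotent tuple (Theorem 4.1). Outside the exceptional pair it has the form predicted by the case $d=2$. For the exceptional pair it is a sum of two nonzero harmonic polynomials, of bidegrees $(11,12)$ and $(12,11)$. One step, Proposition 2.4, is proved type by type. On the way we classify the principal tuples in $\mathfrak{sl}_n$; we do not classify them in the other types.

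In Section 5 we turn to [G1, Conjecture 5.4], which asserts that finiteness extends to *distinguished* pairs. This was stated as a theorem for the classical Lie algebras in [EP], and left open for the exceptional ones. Yu [Yu] showed that distinguished pairs are wonderful in types $A,B,C$, but not always in type $D$. We prove that the conjecture holds exactly when the Dynkin diagram has no branch node (Theorem 5.1). In particular, the list of distinguished pairs of type $D$ in [EP] is incomplete.

## 1. Principal nilpotent tuples

We write $\mathfrak z(\cdot)$ for centralizers in $\mathfrak g$, put $\mathbb N=\{0,1,\dots\}$, and order $\mathbb Q^d$ coordinatewise. The standard basis of $\mathbb Z^d$ is $\epsilon_1,\dots,\epsilon_d$.

**Definition 1.1.** A commuting tuple $\mathbf e\in\mathfrak g^d$ is a *nil-tuple* if $(t_1e_1,\dots,t_de_d)$ is $G$-conjugate to $\mathbf e$ for all $t\in(\mathbb C^*)^d$. A nil-tuple is *principal* if $\dim\mathfrak z(\mathbf e)=r$.

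A commuting tuple $\mathbf h$ of semisimple elements is *associated* to $\mathbf e$ if
$$[h_i,e_j]=\delta_{ij}e_j\qquad\text{for all } i,j.$$
Every nil-tuple has one, as in [G1, Lemma 1.3]. Indeed, the group $\{(t,g): \operatorname{Ad}g(e_i)=t_ie_i\ \forall i\}$ maps onto $(\mathbb C^*)^d$. Hence so does a maximal torus of this group, and its Lie algebra provides $\mathbf h$. Conversely, exponentiating an associated tuple shows that $\mathbf e$ is a nil-tuple.

Let $\mathfrak g=\bigoplus_p\mathfrak g_p$ be the joint eigenspace decomposition for $\operatorname{ad}\mathbf h$. It makes $\mathfrak g$ a graded module over $S=\mathbb C[x_1,\dots,x_d]$, with $x_i$ acting by $\operatorname{ad}e_i$. The socle of this module is $\mathfrak z(\mathbf e)$. Consider the submodule $\mathfrak g_+=\bigoplus_{p\in\mathbb N^d}\mathfrak g_p$. For $p\in\mathbb N^d$, the module
$$B(p)=S/(x_1^{p_1+1},\dots,x_d^{p_d+1})$$
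will be called a *box*.

**Theorem 1.2.** *Let $\mathbf e$ be a principal nilpotent $d$-tuple, and $\mathbf h$ an associated tuple.*

(i) *$\mathfrak t=\mathfrak z(\mathbf h)$ is a Cartan subalgebra, the eigenvalues of $\operatorname{ad}h_i$ are integers, and $\mathfrak z(\mathbf e)$ is graded by $\mathbb N^d\smallsetminus\{0\}$.*

(ii) *The module $\mathfrak g_+$ is a direct sum of $r$ boxes.*

(iii) *The tuple $\mathbf h$ is unique up to conjugation by $\exp\mathfrak z(\mathbf e)$.*

(iv) *The tuple $\mathbf h$ determines $\mathbf e$ up to conjugacy. Principal nilpotent $d$-tuples form finitely many $G$-orbits, and each has at most $r$ nonzero entries.*

The following lemma replaces the limit construction of [G1, §2].

**Lemma 1.3.** *Let $M$ be a finite-dimensional $\mathbb N^d$-graded $S$-module. Then $\dim\operatorname{soc}M\ge\dim M_0$. If equality holds, $M$ is a direct sum of $\dim M_0$ boxes.*

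*Proof.* Choose a homogeneous basis $z_1,\dots,z_m$ of the socle, with $z_k\in M_{p^k}$. Choose linear forms $\xi_k$ on $M_{p^k}$ with $\xi_k(z_l)=\delta_{kl}$ whenever $p^l=p^k$. Define $M\to\bigoplus_kB(p^k)$ by sending $v\in M_q$ to the element with components $\xi_k(x^{p^k-q}v)\,x^q$, read as $0$ unless $q\le p^k$.

This map is $S$-linear and injective on the socle, hence injective. In degree zero it gives $\dim M_0\le m$. If equality holds, the map is onto, because boxes are generated in degree zero. ∎

*Proof of Theorem 1.2(i)–(iii).* The lemma gives
$$r=\dim\mathfrak z(\mathbf e)\ge\dim\operatorname{soc}\mathfrak g_+\ge\dim\mathfrak g_0\ge r.$$
Thus $\mathfrak g_0$ is a Cartan subalgebra, $\mathfrak z(\mathbf e)\subset\mathfrak g_+$, and (ii) holds. The sum of the $\mathfrak g_p$ over a coset of $\mathbb Z^d$ is a submodule, and a nonzero submodule meets the socle. This proves integrality.

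Let $x\in\mathfrak t\cap\mathfrak z(\mathbf e)$. Then $x$ centralizes $S\cdot\mathfrak t=\mathfrak g_+$, and hence $\mathfrak z(\mathbf e)$. Every eigenspace of $\operatorname{ad}x$ is a submodule, so it meets $\mathfrak z(\mathbf e)$. Therefore $x=0$, and (i) follows.

If $\mathbf h'$ is also associated to $\mathbf e$, then $h_i'-h_i\in\mathfrak z(\mathbf e)$. The spans of $\mathbf h$ and of $\mathbf h'$ are maximal toral subalgebras of the solvable algebraic Lie algebra $\langle\mathbf h\rangle\ltimes\mathfrak z(\mathbf e)$. They are conjugate under $\exp\mathfrak z(\mathbf e)$, which acts trivially modulo $\mathfrak z(\mathbf e)$. This gives (iii). ∎

Note that $e_i=0$ forces $h_i=0$, by (i). The nonzero $e_i$ are linearly independent elements of $\mathfrak z(\mathbf e)$, so there are at most $r$ of them.

The rest of (iv) holds for a larger class. Call a nil-tuple *wonderful* if it has an associated tuple $\mathbf h$ that is orthogonal to $\mathfrak z(\mathbf e)$ for the Killing form and satisfies $\dim(\mathfrak z(\mathbf e)\cap\mathfrak g_+)=\dim\mathfrak g_0$. For $d=2$ this is the notion of [Pa]. Principal tuples are wonderful by (i).

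**Theorem 1.4.** *Two wonderful tuples with the same $\mathbf h$ are conjugate under $Z_G(\mathbf h)$. For every $d$, wonderful $d$-tuples form finitely many $G$-orbits.*

*Proof.* We conjugate one entry at a time, as is done for pairs in [G1, Theorem 3.7] and [Pa]. Let $\mathbf e,\mathbf e'$ be the two tuples, and suppose $e_j=e'_j$ for $j<k$. Let $K$ be the centralizer of $e_1,\dots,e_{k-1}$ in $Z_G(\mathbf h)$, and let $U$ be their centralizer in $\mathfrak g_{\epsilon_k}$.

By Lemma 1.3, $\mathfrak g_+$ is a sum of boxes. In a box, an element of degree $\epsilon_k$ killed by $x_1,\dots,x_{k-1}$ equals $x_k$ times an element of degree $0$ with the same property. Hence $[\operatorname{Lie}K,e_k]=U$, and the $K$-orbit of $e_k$ is open in $U$. The same holds for $e_k'$, so the two orbits coincide.

It remains to see that there are finitely many $\mathbf h$ in a given Cartan subalgebra $\mathfrak t$. Let $A_j$ be the set of roots occurring in $e_j$. Then $\alpha(h_i)=\delta_{ij}$ for $\alpha\in A_j$. Also, $h_i$ is orthogonal to the common kernel $\mathfrak t\cap\mathfrak z(\mathbf e)$ of all these roots. So the sets $A_j$ determine $\mathbf h$. ∎

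## 2. Levi subalgebras and double cosets

Until the end of Section 4, $\mathbf e$ is principal and $\mathfrak t=\mathfrak z(\mathbf h)$. For $I\subset\{1,\dots,d\}$, let $\mathfrak l_I$ be the centralizer of the $h_j$ with $j\notin I$. Put
$$\mathfrak l_i=\mathfrak l_{\{i\}},\qquad \mathfrak m_i=\mathfrak z(h_i).$$
Let $R_i^+$ be the set of roots of $\mathfrak l_i$ that are positive on $h_i$. For a real $x\in\mathfrak t$, let $\mathfrak p(x)$ be the parabolic subalgebra on which $\operatorname{ad}x$ has nonnegative eigenvalues.

**Lemma 2.1.** (i) *The map $\operatorname{ad}e_i:\mathfrak g_p\to\mathfrak g_{p+\epsilon_i}$ is injective for $p_i<0$ and surjective for $p_i\ge0$. Thus $e_i$ is a Richardson element for $\mathfrak p(h_i)$, and $\dim\mathfrak z(e_i)=\dim\mathfrak m_i$.*

(ii) *The component of $(e_i)_{i\in I}$ in any simple factor of $\mathfrak l_I$ is principal.*

(iii) *The simple roots of $R_i^+$ are the roots of degree $\epsilon_i$, and all of them occur in $e_i$.*

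*Proof.* The kernel of $\operatorname{ad}e_i$ on an eigenspace of $\operatorname{ad}h_i$ is stable under the other $\operatorname{ad}e_j$. If nonzero, it meets $\mathfrak z(\mathbf e)$. This gives injectivity in (i), and surjectivity follows by duality.

By (i), the centralizer of $(e_i)_{i\in I}$ in $\mathfrak l_I$ lies in $\mathfrak g_+\cap\mathfrak l_I$. This space is a sum of $r$ boxes in the variables $x_i$, $i\in I$. So the centralizer has dimension $r$. In each simple factor its dimension is at least the rank, by Lemma 1.3, and (ii) follows.

Finally, $[e_i,\mathfrak g_{k\epsilon_i}]=\mathfrak g_{(k+1)\epsilon_i}$ for $k\ge0$. The case $k\ge1$ shows that the roots of higher degree are decomposable. The case $k=0$ shows that all roots of degree $\epsilon_i$ occur in $e_i$. ∎

Consequently
$$h_i=\rho_i+s_i,$$
where $\rho_i$ is the half-sum of the coroots of $R_i^+$, and $s_i$ is central in $\mathfrak l_i$. The elements $e_i,2\rho_i$ belong to a principal $\mathfrak{sl}_2$-triple of $\mathfrak l_i$. Let $C_i$ be the centralizer of this triple in $G$.

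Let $W_i$ and $W_i'$ be the Weyl groups of $\mathfrak l_i$ and $\mathfrak m_i$. Thus $W_i$ is the stabilizer of $(h_j)_{j\ne i}$, and $W_i'$ is the stabilizer of $h_i$. Call a double coset $W_i'wW_i$ *free* if $W_i'\cap wW_iw^{-1}=1$, and let $\nu_i$ be the number of free double cosets. The coset of $1$ is free. Each of these intersections is generated by reflections, so Mackey's formula gives
$$\nu_i=\sum_{F\in\operatorname{Irr}W}\dim F^{W_i'}\cdot\dim(F\otimes\operatorname{sgn})^{W_i}.\tag{2.1}$$

**Lemma 2.2.** *One has $\nu_i\le|C_i/C_i^\circ|$. Moreover, $\nu_i=1$ in each of the following cases: $s_i=0$; the group $C_i^\circ$ is semisimple; the element $e_i$ is even and $\mathfrak m_i$ is conjugate to $\mathfrak z(\rho_i)$.*

*Proof.* Suppose $e_i$ is Richardson for $\mathfrak p(x)$, and let $W_x$ be the stabilizer of $x$. The free double cosets in $W_x\backslash W/W_i$ correspond to the points $y\in Wx$ at which all roots of $R_i^+$ are positive. The $\mathfrak p(y)$ are distinct conjugates of $\mathfrak p(x)$ containing $e_i$ in their nilradicals.

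By Richardson's theorem [Ca, §5.2], $Z_G(e_i)$ is transitive on such conjugates, and its identity component fixes them. Since $C_i$ meets every component of $Z_G(e_i)$, the number of free double cosets is at most $|C_i\cdot x|$.

For $x=h_i$ we get $\nu_i\le|C_i\cdot s_i|$. The element $s_i$ lies in the reductive algebra $\operatorname{Lie}C_i\subset\mathfrak p(h_i)$, and it acts there with nonnegative eigenvalues. So it is central in $\operatorname{Lie}C_i$. This proves all the claims but the last. For the last one, take $x=\rho_i$, and note that the number of free double cosets depends only on the conjugacy class of $W_x$. ∎

**Definition 2.3.** A principal tuple in a simple Lie algebra is *exceptional* if the algebra has type $E_7$, and the tuple has exactly two nonzero entries, both of Bala–Carter type $A_4+A_1$.

Such a pair exists and is unique up to conjugacy [G1, Theorem 8.6].

**Proposition 2.4.** *Let $\mathfrak g$ be simple, and let $\mathbf e$ be a non-exceptional principal tuple with nonzero entries. Then $\nu_i=1$ for some $i$.*

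The proof occupies the next section.

## 3. The $\mathfrak{sl}_n$-case and the other simple Lie algebras

In $PGL_n$, centralizers of nilpotent elements are connected. So Proposition 2.4 holds in type $A$ by Lemma 2.2. To treat the orthogonal algebras we need the classification in type $A$.

A *diagram* is a translate of a set $\lambda\times(-\mu)$, where $\{1,\dots,d\}=I\sqcup J$, and $\lambda\subset\mathbb N^I$, $\mu\subset\mathbb N^J$ are finite nonempty order ideals. A diagram is connected, and together with $p\le p'$ it contains all lattice points between them.

**Proposition 3.1.** *Let $\mathbf e$ be principal in $\mathfrak{sl}(V)$. The weights of $\mathbf h$ in $V$ are simple and form a diagram $P$. Whenever $p,p+\epsilon_i\in P$, the operator $e_i$ maps the weight vector $v_p$ to a nonzero multiple of $v_{p+\epsilon_i}$. Every diagram with $\dim V$ points occurs.*

*Proof.* The weights are simple because $\mathbf h$ is regular. By Lemma 2.1(iii), those on a line parallel to $\epsilon_i$ span one Jordan block of $e_i$. Call it an *$i$-string*, and record it by its interval $[a,b]$ of $i$-th coordinates.

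The lowest degree of a nonzero $\mathbb C[e_i]$-homomorphism from $[a,b]$ to $[a',b']$ is $\max(a'-a,\,b'-b)$. By Lemma 2.1(i) this is nonnegative. So any two $i$-strings are nested as intervals; they form a pyramid in the sense of [EK].

Call $p$ a *source* if $v_p$ is in the image of no $e_j$, and a *sink* if it is killed by all of them. The rank one operator taking a source to a sink commutes with $\mathbf e$. Hence every source is $\le$ every sink.

We claim that all $d$-strings have the same bottom, or all have the same top. Otherwise the longest string $[a,b]$ and the shortest string $[a',b']$ satisfy $a<a'$ and $b'<b$. Put $X_k=\{y:(y,k)\in P\}$. The set $Q=X_{a'}$ indexes all $d$-strings. It is a diagram, by Lemma 2.1(ii) and induction on $d$.

The sets $X_a,X_b$ are proper subsets of $Q$, and one contains the other. Passing to $V^*$ if necessary, assume $X_a\subset X_b$. Both $X_a$ and $Q\smallsetminus X_b$ are upward closed in $Q$, since they index the image and the kernel of powers of $e_d$. Take $y$ minimal in $X_a$ and $y'$ maximal in $Q\smallsetminus X_b$. Then $(y,a)$ is a source, and the top of the string over $y'$ is a sink. So $y\le y'$, whence $y'\in X_a\subset X_b$, a contradiction.

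The claim holds in every direction. After a translation, all $i$-strings begin at $0$ for $i\in I$, and all $j$-strings end at $0$ for $j$ in the complement $J$. Then $P\subset\lambda\times(-\mu)$ for the order ideals $\lambda=\{x:(x,0)\in P\}$ and $\mu=\{y:(0,-y)\in P\}$. For $x\in\lambda$ and $y\in\mu$ we have $\mathbf e^x\mathbf e^yv_{(0,-y)}\ne0$. Hence $\mathbf e^xv_{(0,-y)}\neq0$, and $(x,-y)\in P$.

Conversely, let $A$ and $B$ be the monomial algebras with bases $\lambda$ and $\mu$, and put $V=A\otimes B^*$. Then $\operatorname{End}_S(V)=A\otimes B$ has dimension $\dim V$, so the tuple is principal. ∎

**Strings in types $B,C,D$.** Let $V$ be the natural module and $P=-P$ its set of weights. Nonzero weights are simple. All weights are congruent modulo $\mathbb Z^d$, and $2P\subset\mathbb Z^d$. Accordingly, each direction $i$ is *integral* or *half-integral*.

Fix $i$, and let $V(q)$ be the joint eigenspaces of the $h_j$, $j\ne i$. Since $e_i$ is principal in $\mathfrak l_i$, the space $V(q)$ is one Jordan block for $q\ne0$. The space $V(0)$ is a sum of at most two irreducible $\mathfrak{sl}_2$-modules. The element $s_i$ vanishes on $V(0)$, except possibly when $V(0)$ is an orthogonal plane; in that case we take its two isotropic lines as the blocks.

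We again call the blocks *$i$-strings*. On a string $N=[a,b]$, the element $s_i$ acts by $\sigma(N)=(a+b)/2$. The bilinear form pairs $N$ with a string $N^*=[-b,-a]$.

Now $\mathfrak g$ is $\Lambda^2V$ or $S^2V$, and $\mathfrak z(e_i)\subset\mathfrak p(h_i)$. We apply this to the tensor products of distinct strings, and to the squares $\Lambda^2$ or $S^2$ of $N$ and $N^*$. The Clebsch–Gordan formula gives:

* Two strings $M,N$ are nested unless $M=N^*$.
* In the orthogonal case, $\sigma=0$ for even length, and $|\sigma|\le\frac12$ for odd length at least $3$.
* In the symplectic case, $\sigma=0$ for odd length, and $|\sigma|\le\frac12$ for even length.

*Proof of Proposition 2.4 in type $C$.* In a half-integral direction $i$, a string of odd length cannot have $\sigma=0$, and a string of even length has $\sigma\in\mathbb Z$. Hence $s_i=0$ and $\nu_i=1$.

Suppose instead that $P\subset\mathbb Z^d$. Choose a minimal set $I$ supporting some weight. It is nonempty, since $0\notin P$. Let $V_I$ be the sum of the weight spaces supported on $I$. Then $\mathfrak{sp}(V_I)$ is a simple factor of $\mathfrak l_I$. For $i\in I$, no weight of $V_I$ has $p_i=0$. So the diagonal operator $\operatorname{sign}(p_i)\in\mathfrak{sp}(V_I)$ commutes with all $e_j$, $j\in I$. This contradicts Lemma 2.1(ii) and Theorem 1.2(i). ∎

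**Lemma 3.2.** *Let $V$ be orthogonal. Suppose a $d$-string $N=[a,b]\subset V(q)$ has $\sigma(N)>0$, and put $X=\{y:(y,b)\in P\}$.*

(i) *Every other $d$-string through level $b$ contains the interval $[-b,-a]$.*

(ii) *$X$ is a diagram, and $q$ is a minimal element of $X$.*

(iii) *$N$ is the only $d$-string with $\sigma>0$.*

*Proof.* Any string other than $N$ is nested with $N^*=[-b,-a]$. Since $N^*$ misses level $b$, this proves (i).

As $b>0$, the $b$-eigenspace of $h_d$ gives a factor of $\mathfrak m_d$ of type $\mathfrak{gl}$. So Proposition 3.1 applies to $X$. Let $[a(y),b(y)]$ be the string through $(y,b)$. Since the $e_j$ commute with $e_d$, both $a(y)$ and $b(y)$ are weakly decreasing functions on $X$. An element $y<q$ would thus have $a(y)\ge a>-b$, contrary to (i). This proves (ii).

We show next that no weight has level above $b$. Otherwise there is a vector $v'$ killed by $\mathbf e$, of weight $(y,c)$ with $c>b$. Its string is nested with $N$, so it contains $[a,b]$. Thus $y\in X$ and $b(y)>b$.

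By (ii), the bottom vector of $N$ is in the image of no $e_j$: if it were, applying $e_d^{\,b-a}$ would put $q-\epsilon_j$ in $X$. Dually, the top vector $v$ of $N^*$, of weight $(-q,-a)$, is killed by $\mathbf e$. Then $0\ne v\wedge v'\in\mathfrak z(\mathbf e)$. Hence $y\ge q$, and $b(y)\le b$, a contradiction.

So every string with $\sigma>0$ ends at the highest level, which is $b$. By (i), a second such string would contain $-b$, and would have $\sigma\le0$. ∎

*Proof of Proposition 2.4 in types $B$ and $D$.* Suppose some direction, say $d$, is half-integral. The $d$-strings of odd length are then exactly those with $\sigma\ne0$. By Lemma 3.2(iii), the Jordan type of $e_d$ has either no odd parts or exactly two, of equal size. The centralizer of its $\mathfrak{sl}_2$-triple in $SO(V)$ is a product of symplectic groups and at most one $SO_2$. It is connected, so $\nu_d=1$.

Suppose all directions are integral. Then every string of length at least $2$ has $\sigma=0$. We show that $s_d=0$. If not, there is a string $N$ consisting of a single weight $u=(q,b)$ with $b\ge1$. If $X=\{q\}$, the operator equal to $\pm1$ on $v_{\pm u}$ and $0$ on the other weight spaces lies in $\mathfrak t\cap\mathfrak z(\mathbf e)$, which is impossible.

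So by Lemma 3.2(ii), $u$ is the bottom of a $j$-string of length at least $2$, for some $j\ne d$. This string is $[-c,c]$ with $c\ge1$; in particular $q\ne0$. By Lemma 3.2(i),
$$u+k\epsilon_j-\epsilon_d\in P\qquad(1\le k\le2c).$$
If a line parallel to $\epsilon_j$ carries at least two weights, its set of weights is symmetric under $p_j\mapsto-p_j$. Taking $k=2c$, we get $u-\epsilon_d\in P$. This is absurd, since $V(q)=N$ is one-dimensional. ∎

The remaining types are covered by the next lemma. It is close to the study of birational moment maps in [BW], where $E_7$ also stands apart.

**Lemma 3.3.** *Let $\mathfrak g$ be of type $E$, $F$ or $G$. Then $\nu_i=1$, unless $\mathfrak g=E_7$ and $e_i$ has type $A_4+A_1$. In $E_8$, no $e_i$ has type $A_4+A_1$.*

*Proof.* The element $e_i$ is principal in a Levi subalgebra. By Lemma 2.2 we may assume that $C_i$ is disconnected and $C_i^\circ$ is not semisimple. The tables in [Ca, §13.1] leave the following orbits. The last column is the number of positive roots of $\mathfrak m_i$, by Lemma 2.1(i).

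| $\mathfrak g$ | type of $e_i$ | $(\dim\mathfrak z(e_i)-r)/2$ |
|---|---|---|
| $E_7$ | $A_2+A_1,\ \ A_3+A_2,\ \ A_4,\ \ A_4+A_1$ | $25,\ 14,\ 13,\ 11$ |
| $E_8$ | $A_3+A_2,\ \ A_4+A_1,\ \ A_4+2A_1,\ \ D_5+A_2$ | $31,\ 26,\ 24,\ 13$ |

No Levi subalgebra of $E_7$ has $25$ or $14$ positive roots, and none of $E_8$ has $31$, $26$ or $24$.

In both algebras, the Levi subalgebras with $13$ positive roots have type $D_4+A_1$ or $A_4+A_2$. These are the centralizers of the characteristics of even orbits: respectively $A_4$ and $A_3+A_2+A_1$ in $E_7$, and $E_6(a_1)$ and $D_5+A_2$ in $E_8$. A Richardson orbit is determined by its Levi subalgebra. So in these cases $e_i$ is even and $\mathfrak m_i$ is conjugate to $\mathfrak z(\rho_i)$. Lemma 2.2 gives $\nu_i=1$. ∎

*End of the proof of Proposition 2.4.* Suppose that $\mathfrak g=E_7$ and that all entries have type $A_4+A_1$. Clearly $d>1$. All $\mathfrak l_j$ and $\mathfrak m_i$ have $11$ positive roots, so the inclusions $\mathfrak l_j\subset\mathfrak m_i$, $j\ne i$, are equalities. If $d\ge3$, this gives $\mathfrak l_1=\mathfrak m_3=\mathfrak l_2$, whereas $\mathfrak l_1\cap\mathfrak l_2=\mathfrak t$. So $d=2$, and $\mathbf e$ is exceptional. ∎

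## 4. Harmonic polynomial attached to a principal nilpotent tuple

We identify $\mathfrak t$ with $\mathfrak t^*$ by the Killing form, so that $(\operatorname{Sym}\mathfrak t)^{\otimes d}$ is the polynomial ring on $\mathfrak t^d$. On real polynomials we use the $W$-invariant scalar product $\langle f,g\rangle=(f(\partial)g)(0)$. It satisfies $\langle f,x^k\rangle=k!\,f(x)$ for $f$ of degree $k$. Put
$$\Delta_{\mathbf h}=\sum_{w\in W}\operatorname{sgn}(w)\,\exp(wh_1)\otimes\dots\otimes\exp(wh_d).$$
This series is nonzero, since $\mathbf h$ is regular. Its component of multidegree $a\in\mathbb N^d$ is
$$\Delta^a=\frac1{a_1!\cdots a_d!}\sum_{w\in W}\operatorname{sgn}(w)\,w\bigl(h_1^{a_1}\otimes\dots\otimes h_d^{a_d}\bigr).$$
Let $\Delta_{\mathbf e}$ be the nonzero term of $\Delta_{\mathbf h}$ of lowest total degree. Both are multiplicative over the simple factors of $\mathfrak g$, and zero entries of $\mathbf e$ play no role.

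Put $n_i=|R_i^+|$ and $\mathbf n=(n_1,\dots,n_d)$. Let $\pi_i$ be the product of the coroots of $R_i^+$. By Macdonald [Ma], the module $\mathsf E_i=\mathbb C[W]\pi_i\subset\operatorname{Sym}^{n_i}\mathfrak t$ is irreducible.

**Theorem 4.1.** *Let $\mathfrak g$ be simple, and let $\mathbf e$ be a principal nilpotent $d$-tuple with nonzero entries. Then $\Delta_{\mathbf e}$ is skew and harmonic for the diagonal action of $W$.*

(i) *If $\mathbf e$ is not exceptional, then $\Delta_{\mathbf e}=\Delta^{\mathbf n}\ne0$. Under $W^{\times d}$ it generates the irreducible module $\mathsf E_1\otimes\dots\otimes\mathsf E_d$. In particular, this tensor product contains the sign character of $W$.*

(ii) *If $\mathbf e$ is exceptional, then $\mathsf E_1=\mathsf E_2=\mathsf E$, and $\mathsf E'=\mathsf E\otimes\operatorname{sgn}$ is not isomorphic to $\mathsf E$. One has*
$$\Delta_{\mathbf e}=\Delta^{(11,12)}+\Delta^{(12,11)}.$$
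*Both summands are nonzero and harmonic. They generate $W\times W$-modules isomorphic to $\mathsf E\boxtimes\mathsf E'$ and $\mathsf E'\boxtimes\mathsf E$, respectively.*

For $d=2$, part (i) gives $\mathsf E_2\simeq\mathsf E_1\otimes\operatorname{sgn}$ and recovers [G1, Theorem 4.4].

We begin with three observations. First, if $f$ is a $W$-invariant polynomial on $\mathfrak t^d$, then $f(\partial)\Delta_{\mathbf h}=f(\mathbf h)\Delta_{\mathbf h}$. Comparing lowest terms shows that $\Delta_{\mathbf e}$ is harmonic. So are its multihomogeneous components.

Second, $\sum_{u\in W_i}\operatorname{sgn}(u)\,u(h_i^k)$ is $W_i$-skew, hence divisible by $\pi_i$. So it vanishes for $k<n_i$. Since $\pi_i(h_i)\ne0$, pairing with $\pi_i$ gives
$$\sum_{u\in W_i}\operatorname{sgn}(u)\,u(h_i^{n_i})=c_i\pi_i,\qquad c_i\neq0.\tag{4.1}$$
The group $W_i$ fixes the other $h_j$. Therefore $\Delta^a=0$ unless $a\ge\mathbf n$. If $a_i=n_i$, we may replace $h_i^{a_i}$ by $\pi_i$ in the formula for $\Delta^a$, up to a nonzero factor. In particular $\Delta^{\mathbf n}\in\mathsf E_1\otimes\dots\otimes\mathsf E_d$.

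Third, let $\psi_i\in\mathsf E_i$ be the average of $\pi_i$ over $W_i'$. Then $\psi_i(h_i)=\pi_i(h_i)\ne0$, so that
$$\langle\psi_i,\pi_i\rangle=\langle\psi_i,\psi_i\rangle>0.\tag{4.2}$$

*Proof of Theorem 4.1(i).* It only remains to show that $\Delta^{\mathbf n}\ne0$. This is equivalent to finding a polynomial $f$ of multidegree $\mathbf n$ such that
$$\sum_{w\in W}\operatorname{sgn}(w)f(w\mathbf h)\ne0.\tag{4.3}$$
We argue by induction on the rank, for semisimple algebras and tuples without exceptional components. The inductive step is modelled on the Young symmetrizer, as is [G1, Corollary 4.16].

We may assume that $\mathfrak g$ is simple and that all entries are nonzero. By Proposition 2.4 we may also assume $\nu_d=1$. The tuple $(e_1,\dots,e_{d-1})$ is principal in $[\mathfrak m_d,\mathfrak m_d]$, which has smaller rank. It has no exceptional component. Indeed, such a component would require $\mathfrak g=E_8$ and an entry of type $A_4+A_1$, contrary to Lemma 3.3.

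Put $\mathbf h'=(h_1,\dots,h_{d-1})$. By induction there is a $W_d'$-skew polynomial $\varphi$ on $\mathfrak t^{d-1}$, of multidegree $(n_1,\dots,n_{d-1})$, with $\varphi(\mathbf h')\ne0$. Here we have pulled back along the orthogonal projection of $\mathfrak t$ onto $\mathfrak t\cap[\mathfrak m_d,\mathfrak m_d]$. Take $f=\varphi\otimes\psi_d$.

If the double coset $W_d'wW_d$ is not free, some reflection in $W_d'$ fixes $w\mathbf h'$, and $\varphi(w\mathbf h')=0$. Since $\nu_d=1$, only the elements $w=vu$ with $v\in W_d'$ and $u\in W_d$ contribute to (4.3). This factorization is unique. Using (4.1), we find that the sum equals
$$|W_d'|\,\varphi(\mathbf h')\sum_{u\in W_d}\operatorname{sgn}(u)\,\psi_d(uh_d)=\frac{|W_d'|\,\varphi(\mathbf h')\,c_d}{n_d!}\,\langle\psi_d,\pi_d\rangle.$$
It is nonzero by (4.2). ∎

*Proof of Theorem 4.1(ii).* Here $n_1=n_2=11$ and $W_2'=W_1$. The subalgebras $\mathfrak l_1,\mathfrak l_2$ are conjugate, so $\mathsf E_1=\mathsf E_2$. The group $W$ contains $-1$, whose sign is $-1$. Hence $\Delta_{\mathbf h}$ has only terms of odd total degree, and $\Delta^{(11,11)}=0$. Also, $-1$ acts by $-1$ on $\mathsf E$ and by $+1$ on $\mathsf E'$, so these modules are not isomorphic.

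The group $C_2$ has two components [Ca, §13.1], so $\nu_2\le2$. Both $\mathsf E$ and $\mathsf E'$ contribute to the sum (2.1) for $i=2$: the required vectors are $\psi_2,\pi_2$ for $\mathsf E$, and $\pi_1,\psi_1$ for $\mathsf E'$. Thus $\nu_2=2$, and $s_2\ne0$ by Lemma 2.2. Moreover, $\mathsf E$ and $\mathsf E'$ are the only irreducible modules having both a nonzero $W_1$-invariant vector and a nonzero $W_2$-skew vector.

In $\operatorname{Sym}^{12}\mathfrak t$, consider the $W_1$-invariant element $\eta=h_2^{12}$ and the $W_2$-skew element $\theta=\pi_2s_2$. Since $s_2$ is orthogonal to $\rho_2$,
$$\langle\theta,\eta\rangle=12!\,\pi_2(h_2)\,\langle s_2,s_2\rangle\ne0.$$
So $\theta$ and $\eta$ have nonzero projections to a common isotypic component. It must be that of $\mathsf E$ or of $\mathsf E'$, and parity excludes $\mathsf E$. Hence there is a $W$-map $\kappa:\operatorname{Sym}^{12}\mathfrak t\to\mathsf E\otimes\operatorname{sgn}$ with $\kappa(\eta)\ne0$. The vector $\kappa(\eta)$ is $W_1$-skew as an element of $\mathsf E$. After rescaling, we may therefore assume that it equals $\pi_1$.

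By (4.1), $\Delta^{(11,12)}$ is a nonzero multiple of $\sum_w\operatorname{sgn}(w)\,w(\pi_1\otimes\eta)$. Applying $1\otimes\kappa$ and then the scalar product to this sum gives $|W|\langle\pi_1,\pi_1\rangle\ne0$. Thus $\Delta^{(11,12)}\ne0$.

Being skew, this element of $\mathsf E\otimes\operatorname{Sym}^{12}\mathfrak t$ defines an embedding of $\mathsf E'$ in $\operatorname{Sym}^{12}\mathfrak t$. So it generates a copy of $\mathsf E\boxtimes\mathsf E'$. The same argument applies to $\Delta^{(12,11)}$. ∎

**Example 4.2.** Let $\mathbf e\in\mathfrak{sl}_n^d$ correspond to an order ideal $\lambda\subset\mathbb N^d$. Then $\Delta_{\mathbf h}=\det\bigl(\prod_i\exp(p_iu_{ij})\bigr)$, with rows indexed by $p\in\lambda$ and columns by $1\le j\le n$. Row operations replace the entries by $\prod_i(\exp u_{ij}-1)^{p_i}$. Hence
$$\Delta_{\mathbf e}=\det\Bigl(\prod_iu_{ij}^{p_i}\Bigr).$$

This shows that the multiplicity one statement of [G1, Theorem 4.4] cannot extend to all $d$. In $\mathbb N^4$, let $\lambda$ consist of $0$, the four $\epsilon_i$, and the two points $\epsilon_i+\epsilon_j$ given by a perfect matching of $\{1,2,3,4\}$. For each of the three matchings, all the $\mathfrak l_i\subset\mathfrak{sl}_7$ have type $2A_1$. We obtain three linearly independent skew elements in the same product $\mathsf E_1\otimes\dots\otimes\mathsf E_4$.

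## 5. Distinguished nilpotent pairs

Following [G1, Definition 5.2], a commuting pair $\mathbf e$ is *distinguished* if $\mathfrak z(\mathbf e)$ consists of nilpotent elements and, for some associated pair $\mathbf h$, the centralizer $\mathfrak t=\mathfrak z(\mathbf h)$ is a Cartan subalgebra. Put $T=Z_G(\mathbf h)$. We use two facts from [Pa, 1.4, 1.5] and [G1, Proposition 5.1].

* If $\mathbf h$ is regular, $\mathbf e$ is distinguished exactly when $\mathfrak z(\mathbf e)\cap\mathfrak t=0$.
* The associated pair of a distinguished pair is unique up to $Z_G(\mathbf e)$. So $G$-conjugate distinguished pairs with the same $\mathbf h$ are $T$-conjugate.

**Theorem 5.1.** *Distinguished nilpotent pairs in $\mathfrak g$ form finitely many $G$-orbits if and only if $\mathfrak g$ has no simple factor of type $D_n$ $(n\ge4)$, $E_6$, $E_7$ or $E_8$.*

A pair is distinguished exactly when its components are, and each simple factor contains such a pair. So we may assume that $\mathfrak g$ is simple.

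*Proof for types $D$ and $E$.* Let $x_{\pm\alpha}$ be Chevalley generators. Let $\beta$ be the simple root at the branch node, with neighbours $\alpha_1,\alpha_2,\alpha_3$. For $0\ne c\in\mathbb C^3$ with $c_1+c_2+c_3=0$, put
$$e_1=\sum_{\alpha\ne\beta}x_\alpha,\qquad e_2(c)=\sum_{k=1}^3c_k\,[x_{-\alpha_k},x_{-\beta}],$$
where the first sum runs over simple roots. We have
$$[e_1,[x_{-\alpha_k},x_{-\beta}]]=[\alpha_k^\vee,x_{-\beta}]=x_{-\beta}.$$
Hence $e_1$ and $e_2(c)$ commute.

Define $\mathbf h$ by $\beta(\mathbf h)=(-1,-1)$, and $\alpha(\mathbf h)=(1,0)$ for the other simple roots. This pair is associated to $(e_1,e_2(c))$. It is regular: a root vanishing on $h_2$ does not involve $\beta$, so its value on $h_1$ is its height. The roots occurring in $e_1$ and $e_2(c)$ span $\mathfrak t^*$, so the pair is distinguished.

An element of $T$ fixing $e_1$ multiplies $e_2(c)$ by a scalar. Therefore non-proportional vectors $c$ give non-conjugate pairs. We obtain a family of distinct orbits parametrized by $\mathbb P^1$. ∎

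**Remark 5.2.** For $\mathfrak{so}_8$, the weights of $\mathbf h$ in $V=\mathbb C^8$ are $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$, and $0$ twice. The angle between the lines $e_1V_{(-1,0)}$ and $e_2V_{(0,-1)}$ in the plane $V_0$ varies with $c$. In the pairs listed in [EP], these two lines either coincide or are orthogonal.

In the remaining types, fix $\mathfrak t$ and let $A_i$ be the set of roots occurring in $e_i$. The set $A_1\cup A_2$ spans $\mathfrak t^*$, so $A_1$ and $A_2$ determine $\mathbf h$. It suffices to show that distinguished pairs $\mathbf e,\mathbf e'$ with the same sets $A_1,A_2$ are conjugate.

*Proof for types $A,B,C$.* Finiteness in these types is due to [G1] and [EP]; we include a short proof. Since $\mathbf h$ is regular, its weights in the natural module $V$ are simple. Join $p$ to $p+\epsilon_i$ if $e_iv_p\ne0$. We get a subgraph $\Gamma$ of a disjoint union of square grids, the same for $\mathbf e$ and $\mathbf e'$. The ratios of corresponding matrix entries define a homomorphism $\chi$ from the $1$-chains of $\Gamma$ to $\mathbb C^*$.

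If the left and top edges of a unit square lie in $\Gamma$, then by commutativity all four edges do, and $\chi$ is trivial on the boundary of the square. A $1$-cycle in one grid is the boundary of a finite integral combination of squares. The leftmost square in the top row of this combination has its left and top edges in the cycle. Removing it and using induction, we see that $\chi$ is trivial on cycles. Hence $\mathbf e'=g\mathbf eg^{-1}$ for a diagonal matrix $g$. This settles type $A$.

In types $B$ and $C$, let $g^*$ be the adjoint of $g$ for the bilinear form. Then $g^*g$ is self-adjoint and commutes with $\mathbf e$. Choose a square root $z$ of $g^*g$ that is a polynomial in it. Then $gz^{-1}$ is an isometry taking $\mathbf e$ to $\mathbf e'$. In type $B$, we change its sign if necessary to get determinant $1$. ∎

*Proof for types $G_2$ and $F_4$.* If $A_1\cup A_2$ is linearly independent, the two pairs are $T$-conjugate. So assume $|A_1|+|A_2|>r$.

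Since $\mathbf h$ is regular, the difference of two roots in $A_i$ is not a root. These roots thus have nonpositive scalar products. They lie in an open half-space, so they are linearly independent. In particular, both sets are nonempty. The set $A_1$ vanishes on $h_2\ne0$, and symmetrically for $A_2$, so $|A_i|\le r-1$. This disposes of $G_2$. In $F_4$ we may assume $|A_1|=3$ and, after conjugating by $T$, that $e_1=e_1'$.

The Levi subalgebra $\mathfrak l=\mathfrak z(h_2)$ has semisimple rank $3$. Let $\bar h_1$ be the projection of $h_1$ to $[\mathfrak l,\mathfrak l]$. Then $e_1$ and $2\bar h_1$ belong to an $\mathfrak{sl}_2$-triple, whose third member is a combination of the root vectors of $-A_1$. The centralizer of this triple in $[\mathfrak l,\mathfrak l]$ lies in $\mathfrak t$ and is killed by $A_1$, so it is zero. Thus $e_1$ is a distinguished nilpotent element of $\mathfrak l$, and hence even [Ca, §5.7]. Its characteristic is regular in $\mathfrak l$, so $e_1$ is principal in $\mathfrak l$.

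Let $\mathfrak g=\bigoplus_k\mathfrak g(k)$ be the grading by the coefficient of the simple root outside $\mathfrak l$, for a basis of simple roots adapted to $\mathfrak l$. The spaces $\mathfrak g(\pm k)$ decompose under the triple into irreducible modules of the following dimensions.

| $\mathfrak l$ | $k=1$ | $k=2$ | $k=3$ | $k=4$ |
|---|---|---|---|---|
| $B_3$ | $7+1$ | $7$ | | |
| $C_3$ | $10+4$ | $1$ | | |
| $A_2+\tilde A_1$ | $4+2$ | $5+3+1$ | $2$ | $3$ |
| $\tilde A_2+A_1$ | $6+4+2$ | $5+1$ | $2$ | |

All these modules are multiplicity free. The elements $e_2,e_2'$ are highest weight vectors of the same weight in the same $\mathfrak g(k)$, with $k\ne0$. So they are proportional. The central torus of the Levi subgroup fixes $e_1$ and takes $e_2$ to $e_2'$. This completes the proof of Theorem 5.1. ∎

## References

Statement numbers in [EP], [G1] and [Pa] refer to the 1999 arXiv versions.

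[BW] K. Baur, N. Wallach, *A class of gradings of simple Lie algebras*, arXiv:math/0605295.

[Ca] R. Carter, *Finite groups of Lie type*, Wiley, 1985.

[EK] A. Elashvili, V. Kac, *Good gradings of simple Lie algebras*, arXiv:math-ph/0312030.

[EP] A. Elashvili, D. Panyushev, *A classification of the principal nilpotent pairs in simple Lie algebras and related problems*, arXiv:math/9909082.

[G1] V. Ginzburg, *Principal nilpotent pairs in a semisimple Lie algebra 1*, with an appendix by A. Elashvili and D. Panyushev, arXiv:math/9903059.

[G2] V. Ginzburg, *Isospectral commuting variety, the Harish-Chandra $\mathcal D$-module, and principal nilpotent pairs*, arXiv:1108.5367.

[Ma] I. G. Macdonald, *Some irreducible representations of Weyl groups*, Bull. London Math. Soc. **4** (1972), 148–150.

[Pa] D. Panyushev, *Nilpotent pairs in semisimple Lie algebras and their characteristics*, arXiv:math/9906049.

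[Yu] R. W. T. Yu, *Centralizers of distinguished nilpotent pairs and related problems*, arXiv:math/0101193.
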